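\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\newcommand{\R}{\mathbb R}
\newcommand{\Emb}{\mathit{Emb}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\PH}{\mathit{PH}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}

\title{Diffeomorphic shape evolution generically determines\\ its growth potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper proves uniqueness in the inverse problem for the growth model of Hsieh, Arguill\`ere, Charon and Younes, in which an elastic shape is deformed by a potential that reacts and diffuses inside it. Only unparametrized shapes are observed. We consider homogeneous materials and a Sobolev regularization of integer order. For a generic smooth initial shape and every compactly supported Lipschitz initial potential, the shapes seen during any time interval, however short or late, determine both the initial shape and the initial potential, provided that the active stress is a one-to-one function of the potential. Thresholded and non-monotone stresses are also covered when the observation starts at time zero. No smallness or parametric assumption is made. For analytic nonlinearities, $2m+1$ shapes observed at almost any times identify the potential within an $m$-parameter family. We also show that uniqueness can fail for the ball.
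\end{abstract}

\section{Introduction}

We consider in this paper the inverse problem for a model of growth and atrophy introduced by \citet{HACY21}. In that model, a scalar growth potential solves an advection-reaction-diffusion equation in a moving domain. The potential creates an active stress, the stress determines a velocity field through a regularized elasticity equation, and the domain follows the flow of this field. The potential is hidden: one observes the domain as a set, with no interior measurement and no correspondence between points at different times. The question is whether such observations determine the initial potential. Its motivation is to locate the onset of a neurodegenerative disease from later images of an anatomical structure.

\citet{HACY21} prove that the direct problem is globally well posed. They ask whether the initial potential can be recovered, within a parametric family, from the initial, final and possibly some intermediate shapes, and they give numerical evidence that its center can. For a purely advected potential, \citet{HACY20} prove that the associated minimization problem has solutions, without addressing uniqueness; see also the survey \citet{CY22}. \citet{Zhou26} discusses the ill-posedness of recovering a growth tensor in a related model, and \citet{BL18} study the direct problem for an unregularized one. The closest identifiability results of which we are aware concern the one-dimensional Stefan problem, in which the front determines the initial temperature \citep[see][and the references there]{GMT21}. In that problem the front directly provides lateral Cauchy data for the heat equation. Here it does not. The normal velocity is a nonlocal average of the stress, and at each instant an infinite-dimensional space of stresses produces no motion of the boundary.

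Our main result (Theorem \ref{thm:main}) is that, for a generic $C^\infty$ initial shape, the evolution of the shape nevertheless determines the initial potential, without any parametric assumption. The generic set of shapes does not depend on the potential or on the observation interval. For parametric families and analytic nonlinearities, finitely many shapes suffice (Theorem \ref{thm:finite}), which answers the question of \citet{HACY21} in our setting when intermediate shapes are allowed.

The proof starts with boundaries that are of class $C^k$ and nowhere better. Seen from the inside, the velocity is much smoother than such a boundary. The irregularities are therefore carried by the flow and act as a dense set of landmarks. We deduce that two solutions with the same shapes have the same velocity outside the shape and the same active stress on its boundary. This makes the problem local, and Carleman estimates then apply. A compactness argument transfers the conclusion from these boundaries, for all $k$, to generic smooth ones.

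Several ingredients are borrowed. The principle that a non-radiating source vanishes at irregular boundary points, as a consequence of free boundary regularity, comes from \citet{Wil81}, \citet{CV23} and \citet{SS21}. The passage from $C^k$ to $C^\infty$ genericity is modeled on an argument of Taubes \citep[Chapter 3]{MS12}. We also use the time-scaling trick of \citet{Ang90}, the classical scheme for parabolic unique continuation \citep{SaSc87} and the Dirichlet quotient of \citet{BT73}. The count $2m+1$ is that of \citet{Son02} for analytic ordinary differential equations.

\section{General framework and main theorems}

\subsection{Notation}

\paragraph{Shapes.} Let $d\in\{2,3\}$ and fix a bounded connected open set $\Omega\subset\R^d$ with $C^\infty$ boundary. For $3\le k\le\infty$, $\Emb^k$ is the set of $C^k$ embeddings of $\overline\Omega$ in $\R^d$. It is open in $C^k(\overline\Omega,\R^d)$, hence a Baire space. We write $X=C^3(\overline\Omega,\R^d)$. A \emph{shape} is a set $\varphi(\Omega)$ with $\varphi\in\Emb^3$. We let $\Omega_\delta=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\delta\}$, and we say that a property holds \emph{near the boundary} if it holds on the closure of $\Omega_\delta$, or of its image, for some $\delta>0$. The letter $C$ denotes a generic constant.

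For an integer $k\ge3$, we say that $\varphi\in\Emb^3$ is \emph{$k$-rough} if it is $C^k$ near the boundary and $\varphi(\partial\Omega)$ contains no regular arc of class $C^{k,1/2}$. The shape $\varphi(\Omega)$ is then also called $k$-rough. Generic elements of $\Emb^k$ have this property (Lemma \ref{lem:dense}).

\paragraph{Function spaces.} $W^{l,q}$ is the Sobolev space with $l$ derivatives in $L^q$, and $H^l=W^{l,2}$. Since $d\le3$, we have $H^{l+2}\subset W^{l+1,6}\subset C^{l,1/2}$. On $\Omega$ we set $W^{-1,6}=(W^{1,6/5})^*$, $Y=W^{2/3,6}$ and
\[
\mathcal W=L^6([0,T],W^{1,6})\cap W^{1,6}([0,T],W^{-1,6}).
\]
Then $\mathcal W\subset C([0,T],Y)$ and $Y\subset C(\overline\Omega)$, and bounded sets of Lipschitz functions are relatively compact in $Y$.

\paragraph{Known results.} Besides standard elliptic estimates \citep{ADN59}, we use the following three theorems. The first one combines \citet{HR09}, for fixed coefficients, with \citet{PS01}; the lower-order terms are handled by perturbation.

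\begin{known}\label{thm:maxreg}
Let $a\in C([0,T],C^1(\overline\Omega))$ be symmetric and positive definite, and let $b,c$ be continuous on $[0,T]\times\overline\Omega$. Then $u\mapsto(\partial_tu-\dv(a\nabla u+bu)+cu,\ u(0))$ is an isomorphism from $\mathcal W$ onto $L^6([0,T],W^{-1,6})\times Y$. Here the divergence is taken in the weak sense that includes the no-flux boundary condition.
\end{known}

\begin{known}\label{thm:KN}
Let $M$ be an open set with $C^1$ boundary and $x_0\in\partial M$. Assume that, near $x_0$, $U\in C^2(\overline M)$ satisfies $\Delta U-U=b$ in $M$ and $U=|\nabla U|=0$ on $\partial M$, where $b\in C^{l,1/2}(\overline M)$, $l\ge1$ and $b(x_0)\ne0$. Then $\partial M$ is of class $C^{l+1,1/2}$ near $x_0$. (See \citet[Theorem $1'$]{KN77}, or \citet[Theorem 3.1]{CV23}.)
\end{known}

\begin{known}\label{thm:carleman}
Let $P=\Delta$ or $P=\partial_t-\dv(S\nabla\,\cdot\,)$, with $S$ a constant positive definite matrix. Let $\psi(t,x)=\psi_1(x)-\beta(t-t')^2$, where $\beta>0$ and $\psi_1$ is smooth with no critical point in a closed ball $\overline B$. If $\lambda$ is large enough and $\Phi=e^{\lambda\psi}$, then
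\[
\mu\iint e^{2\mu\Phi}\big(|z|^2+|\nabla z|^2\big)\,dx\,dt\le C\iint e^{2\mu\Phi}|Pz|^2\,dx\,dt
\]
for all large $\mu$ and all $z$ with compact support in a fixed cylinder $(t_1,t_2)\times B$ such that $z,\nabla z,D^2z,Pz\in L^2$. (See \citet[Section 3]{Yam09} and \citet{LL12}. For $P=\Delta$, this is the elliptic Carleman estimate integrated in $t$.)
\end{known}

\subsection{The growth model and its inverse problem}

\paragraph{The model.} Let $\Lambda=1-\Delta$, let $s\ge5$ be an integer, and let $V=H^s(\R^d,\R^d)$ with $\|v\|_V^2=(\Lambda^sv\mid v)$. This is the space associated with a Mat\'ern kernel, whose width we take as the unit of length. The three-dimensional example of \citet{HACY21} is $s=5$. We fix a weight $\omega>0$, a constant elasticity tensor $E$ and a constant diffusion matrix $S$. Both are symmetric and positive definite, and neither needs to be isotropic. The functions $R,Q:\R\to\R$ are $C^\infty$, bounded and Lipschitz, with $R(0)=0$.

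Writing $M_t=\varphi(t,\Omega)$, $\Gamma_t=\partial M_t$, $n$ for the outer normal and $\epsilon_v=(Dv+Dv^T)/2$, the model is
\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
&\partial_tp+\dv(pv)=\dv(S\nabla p)+R(p)\ \text{ in }M_t,\qquad (S\nabla p)^Tn=0\ \text{ on }\Gamma_t,\\
&\omega\Lambda^sv=\dv\big(\one_{M_t}(E\epsilon_v+Q(p)\,\Id)\big)\ \text{ in }\R^d,\qquad v(t)\in V,\\
&\partial_t\varphi=v\circ\varphi .
\end{aligned}
\right.
\end{equation}
The second equation states that $v(t)$ minimizes $\frac\omega2\|v\|_V^2+\int_{M_t}\big(\frac12E\epsilon_v:\epsilon_v+Q(p)\dv v\big)$.

Initial data $(\varphi_0,p_0)$ are \emph{admissible} if $\varphi_0\in\Emb^3$ and $p_0$ is Lipschitz on $M_0$. We call $p_0$ a \emph{seed} if it also has compact support in $M_0$. By the main theorem of \citet{HACY21}, \eqref{eq:model} has a unique weak solution, defined for all $t\ge0$, for every $p_0\in L^2(M_0)$. By the maximum principle, $p\ge0$ if $p_0\ge0$. Composing $\varphi$ on the right with a $C^3$ diffeomorphism of $\overline\Omega$ changes none of $M_t$, $p$, $v$. We refer to this as \emph{relabeling}.

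\paragraph{Observations.} We compare two solutions, marking the second with a tilde, under the assumption that
\begin{equation}\label{eq:same}
M_t=\widetilde M_t\quad\text{for all }t\in I,
\end{equation}
where $I\subset(0,\infty)$ is a nonempty open interval. Some condition on $Q$ is needed, because a potential that stays in $\{Q=0\}$ moves nothing. We will assume one of the following.
\begin{itemize}
\item[(V1)] $Q$ is one-to-one on an interval containing the values of $p$ and $\tilde p$.
\item[(V2)] $I=(0,T)$, and $p_0,\tilde p_0$ are nonnegative seeds. For some $0\le p_{\min}<p_1$, $Q$ is constant on $[0,p_{\min}]$ and strictly monotone on $[p_{\min},p_1]$. If $p_{\min}>0$, then $p(t,x)>p_{\min}$ for some $t\in I$ and $x\in\Gamma_t$.
\end{itemize}
Condition (V2) places no restriction on $Q$ beyond $p_1$. It allows smooth bump-shaped profiles with a threshold, of the kind simulated in \citet{HACY21}.

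\paragraph{Main results.}

\begin{theorem}\label{thm:main}
There is a dense $G_\delta$ subset $\mathcal G$ of $\Emb^\infty$ with the following property. Let $\varphi_0\in\mathcal G$, let $p_0$ be any seed, and let $(\tilde\varphi_0,\tilde p_0)$ be any admissible data with $\tilde\varphi_0\in\Emb^4$. If \eqref{eq:same} holds, together with (V1) or (V2), then $\widetilde M_0=M_0$ and $\tilde p_0=p_0$.
\end{theorem}

One cannot always take $\mathcal G=\Emb^\infty$: Proposition \ref{prop:ball} gives a counterexample on the ball. In finite regularity we have an explicit criterion, which bears only on an observed shape.

\begin{theorem}\label{thm:rough}
Consider two solutions with admissible data that satisfy \eqref{eq:same}, together with (V1) or (V2). If $M_{t_0}$ is $k$-rough for some $t_0\in I$ and some $k\ge3$, then $\widetilde M_0=M_0$ and $\tilde p_0=p_0$.
\end{theorem}

\begin{theorem}\label{thm:finite}
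Assume that $R$ and $Q$ are real analytic, that $Q$ is not constant, and that $\varphi_0\in\mathcal G$. Let $\Theta\subset\R^m$, and let $\theta\mapsto p_0^\theta$ be a one-to-one, locally Lipschitz map from $\Theta$ to $W^{1,6}(M_0)$ whose values are nonnegative seeds. Then, for almost every $(t_1,\dots,t_{2m+1})\in(0,\infty)^{2m+1}$, the map
\[
\theta\mapsto\big(M^\theta_{t_1},\dots,M^\theta_{t_{2m+1}}\big)
\]
is one-to-one on $\Theta$. If moreover $\Theta$ is a closed cube and $\theta\mapsto p_0^\theta$ is real analytic, then for such times there are $C,\alpha>0$ with
\[
|\theta-\theta'|\le C\Big(\sum_i\operatorname{vol}\big(M^\theta_{t_i}\,\triangle\,M^{\theta'}_{t_i}\big)\Big)^\alpha,\qquad\theta,\theta'\in\Theta .
\]
\end{theorem}

The first assertion applies to the family $p_0(x)=h\,(1-|x-c|^2/r^2)_+^2$, with $h>0$ and $\overline B(c,r)\subset M_0$, used in \citet{HACY21}. In three dimensions, eleven shapes determine its center, radius and height, and seven suffice if only the center is unknown.

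The proofs are organized as follows. Section \ref{sec:direct} establishes smooth dependence on the data, propagation of roughness and backward uniqueness for \eqref{eq:model}. Section \ref{sec:prescribed} compares two solutions that share a moving domain. Section \ref{sec:proofs} combines these results.

\section{Analysis of the direct problem}\label{sec:direct}

We use Lagrangian coordinates. Let $\rho=p\circ\varphi$, $J=|\det D\varphi|$ and
\[
(A_\varphi\rho\mid\zeta)=\int_\Omega(a_\varphi\nabla\rho)^T\nabla\zeta,\qquad a_\varphi=J\,D\varphi^{-1}S\,D\varphi^{-T}.
\]
For $\varphi\in\Emb^3$ and $f\in L^2(\Omega)$, let $v$ solve the second equation of \eqref{eq:model} for the shape $\varphi(\Omega)$, with $f\circ\varphi^{-1}$ in place of $Q(p)$, and set $\cV(\varphi)f=v\circ\varphi$. The system becomes
\begin{equation}\label{eq:lag}
\partial_t(J\rho)+A_\varphi\rho=JR(\rho),\qquad\partial_t\varphi=\cV(\varphi)Q(\rho).
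\end{equation}

\subsection{Dependence on time and on the data}

\begin{lemma}\label{lem:V}
The map $\cV:\Emb^3\to\mathcal L(L^2(\Omega),X)$ is real analytic, and $v(x)$ is a continuous function of $(\varphi,f,x)\in\Emb^3\times L^2(\Omega)\times\R^d$.
\end{lemma}

\begin{proof}
The fundamental solution $K$ of $\Lambda^s$ is a Bessel kernel. It has the form $F_1(|z|^2)+|z|^{2s-d}F_2(|z|^2)$ with $F_1,F_2$ entire, the second term carrying an extra factor $\log|z|$ if $d=2$. Hence $K$ extends holomorphically to the cone $|\operatorname{Im}z|<\frac12|\operatorname{Re}z|$ of $\mathbb C^d$. Since $2s-d\ge7$, its derivatives of order at most 4 are continuous at the vertex.

If a complex-valued $\varphi$ is close in $C^3$ to a real embedding, then $\varphi(x)-\varphi(y)$ lies in this cone for $x\ne y$. For matrix fields $\tau$, the formula
\[
\mathcal K(\varphi)\tau(x)=\int_\Omega\tau(y)\,\nabla K(\varphi(x)-\varphi(y))\,J(y)\,dy,
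\]
with $J=\pm\det D\varphi$, thus defines a locally bounded family of operators from $L^2$ to $C^3$. The value at each point of each derivative of $\mathcal K(\varphi)\tau$ of order at most 3 is holomorphic in $\varphi$, so the family is holomorphic.

For $\mathbf v\in X$, let $e_\varphi\mathbf v$ be the symmetric part of $D\mathbf v\,D\varphi^{-1}$. Then $\mathbf v=v\circ\varphi$ solves
\[
\big(\omega-\mathcal K(\varphi)Ee_\varphi\big)\mathbf v=\mathcal K(\varphi)(f\,\Id).
\]
The operator $\mathcal K(\varphi)Ee_\varphi$ is compact on $X$. For real $\varphi$, a solution $\mathbf v$ with $f=0$ is of the form $v\circ\varphi$, where $v=\omega^{-1}K*\dv\big(\one_{\varphi(\Omega)}(Ee_\varphi\mathbf v)\circ\varphi^{-1}\big)\in V$. This $v$ satisfies $\omega\|v\|_V^2+\int_{\varphi(\Omega)}E\epsilon_v:\epsilon_v=0$, so it vanishes. By the Fredholm alternative, the operator on the left is invertible, and its inverse is analytic in $\varphi$. The continuity of $v(x)$ follows from the same integral formula with $x$ in place of $\varphi(x)$.
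\end{proof}

\begin{lemma}\label{lem:smooth}
\begin{enumerate}
\item[(i)] The solution $(\varphi,\rho)\in C([0,T],X\times Y)$ depends continuously on $(\varphi_0,\rho_0)\in\Emb^3\times Y$.
\item[(ii)] For $t>0$, $(\varphi(t),\rho(t))\in X\times Y$ is a $C^\infty$ function of $(t,\varphi_0,\rho_0)$, and it is analytic if $R$ and $Q$ are. For every $i$, $t^i\partial_t^i(\varphi,\rho)$ is bounded in $X\times Y$ on $(0,T]$.
\item[(iii)] On $(0,\infty)$, $\rho$ is $C^\infty$ with values in $H^1(\Omega)$ and locally bounded in $W^{2,6}(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $v$ is bounded in $V\subset C^3_0$ on $[0,T]$, we have $\varphi\in C([0,T],X)$. The density $\mathbf p=J\rho$ solves a linear equation with bounded right-hand side, so $\mathbf p\in\mathcal W$ by Theorem \ref{thm:maxreg}. For $\lambda$ near 1, the rescaled solution $(\varphi,\mathbf p)(\lambda\,\cdot)$ is the zero in $C([0,T],\Emb^3)\times\mathcal W$ of
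\[
(\varphi,\mathbf p)\mapsto\Big(\varphi-\varphi_0-\lambda\int_0^t\cV(\varphi)Q(\mathbf p/J),\ \ \partial_t\mathbf p+\lambda A_\varphi(\mathbf p/J)-\lambda JR(\mathbf p/J),\ \ \mathbf p(0)-\mathbf p_0\Big).
\]
By Lemma \ref{lem:V} and the inclusion $\mathcal W\subset C([0,T]\times\overline\Omega)$, this map is $C^\infty$ jointly in all its arguments, and analytic if $R,Q$ are.

Its derivative in $(\varphi,\mathbf p)$ is invertible. Indeed, call $(\eta,\pi)$ the variation. By Theorem \ref{thm:maxreg}, the last two linearized equations give $\pi$ as an affine function of $\eta$, whose linear part satisfies $\sup_{[0,t]}\|\pi\|_Y\le C\sup_{[0,t]}\|\eta\|_X$. The first is then a Volterra equation for $\eta$, in which the $N$th power of the integral operator has norm at most $(CT)^N/N!$.

By the implicit function theorem, $(\varphi,\rho)(\lambda\,\cdot)\in C([0,T],X\times Y)$ is a smooth, or analytic, function of $(\lambda,\varphi_0,\rho_0)$. This gives (i) and (ii), because the $i$th derivative in $\lambda$ at $\lambda=1$ is $t^i\partial_t^i(\varphi,\rho)$. Finally,
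\[
\rho=(1+A_\varphi)^{-1}\big(\rho+JR(\rho)-\partial_t(J\rho)\big),
\]
and the last factor is smooth in $t>0$ with values in $C(\overline\Omega)$. The Lax--Milgram lemma and elliptic regularity give (iii).
\end{proof}

\subsection{Regularity near the boundary}

For a shape $M$, let $\PH^l$ (``piecewise $H^l$'') denote the functions of $L^2(\R^d)$ that are $H^l$ on both $\mathcal U\cap M$ and $\mathcal U\setminus\overline M$, for some neighborhood $\mathcal U$ of $\partial M$. The first part of the next lemma is the usual regularity theorem for transmission problems \citep[cf.][Chapter 4]{McL00}. The point of the second part is that the one-sided regularity of $v$ can far exceed that of $\partial M$.

\begin{lemma}\label{lem:trans}
Assume that $\partial M$ is $C^j$, $j\ge3$, and let $0\le l\le j-1$.
\begin{enumerate}
\item[(i)] If $z\in L^2(\R^d)$, $c\in\{0,1\}$ and $\Delta z-cz\in\PH^l$, then $z\in H^2(\R^d)\cap\PH^{l+2}$.
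\item[(ii)] If $\tau\in\PH^l$ and $v=\Lambda^{-s}\dv\tau$, then $v\in H^{2s-1}(\R^d)\cap\PH^{l+2s-1}$.
\end{enumerate}
The corresponding bounds are uniform over boundaries that are uniformly $C^j$.
\end{lemma}

\begin{proof}
(i) Let $g=\Delta z-cz$. By the Fourier transform, $z\in H^2(\R^d)$. Each $z_i=\partial_iz$ is an $H^1$ solution of $\Delta z_i-cz_i=\partial_ig$. Flatten $\partial M$ by a $C^j$ chart. We obtain a divergence form equation with $C^{j-1}$ coefficients, whose right-hand side is the divergence of a field that is $H^l$ on each side. The tangential derivatives of this field of order at most $l$ are in $L^2$ across the interface. By difference quotients, the tangential derivatives of $z_i$ of order at most $l$ are in $H^1$.

On each side, the equation expresses the second normal derivative of $z_i$ through terms with fewer normal derivatives. Differentiating it at most $l-1$ times gives $z_i\in H^{l+1}$ on that side. The chart preserves $H^{l+1}$, since $l+1\le j$.

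(ii) By (i), the operators $\partial^\beta\Lambda^{-1}$ with $|\beta|\le2$ map $\PH^l$ to itself. A derivative of $v$ of order at most $2s-1$ is a sum of products of $s$ such operators applied to entries of $\tau$.
\end{proof}

\begin{lemma}\label{lem:interp}
Let $g$ be a smooth function from a compact interval of length $\ell$ to $L^6(\Omega_\delta)$, with $\delta$ small. Let $l\ge0$, $N=l+2$, $\alpha=\sup\|g\|_{W^{l,6}}$ and $\beta=\ell^N\sup\|\partial_t^Ng\|_{L^6}$. Then
\[
\ell\,\sup\|\partial_tg\|_{W^{\max(l-1,0),6}}\le C\big(\alpha+\alpha^{1-1/N}\beta^{1/N}\big).
\]
\end{lemma}

\begin{proof}
For $l=0$ this is the Landau--Kolmogorov inequality, which holds for every $N\ge2$ and in any Banach space. For $l\ge1$, extend $g$ to $\R^d$ by Stein's operator and let $g_i$, $i\ge0$, be its Littlewood--Paley pieces. We have $\|g_i\|_{L^6}\le C2^{-il}\alpha$ and $\ell^N\|\partial_t^Ng_i\|_{L^6}\le C\beta$. Hence $\ell\|\partial_tg_i\|_{L^6}\le C2^{-il(1-1/N)}(\alpha+\alpha^{1-1/N}\beta^{1/N})$. Multiply by $2^{i(l-1)}$ and sum, using $l(1-1/N)>l-1$.
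\end{proof}

\begin{proposition}\label{prop:propagate}
Consider a solution with admissible data and a compact interval $\cT$ of positive length. Assume that either (a) $\cT\subset(0,\infty)$, or (b) $\cT=[0,T]$ and $p_0$ is a seed. Suppose that $\varphi(t_0)$ is $k$-rough for some $t_0\in\cT$. Then, for all positive $t\in\cT$, $\varphi(t)$ is $k$-rough, $p(t)$ is $W^{k,6}$ near the boundary, and $v(t)\in H^{2s-1}(\R^d)\cap\PH^{k+2s-2}$.
\end{proposition}

\begin{proof}
Call a function of $t\in\cT$ \emph{controlled} if it is bounded in case (a), and $O(t^N)$ for every $N$ in case (b). All norms below are taken near the boundary, on collars that shrink finitely many times and do not depend on $t$.

First, $\rho$ is controlled in $L^6$. This is clear in case (a). In case (b), $\rho_0=0$ on some $\Omega_\delta$. Testing \eqref{eq:lag} with $\zeta^2\rho$, where $\zeta$ is a cutoff, and using $R(0)=0$, we get
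\[
\frac d{dt}\int_\Omega\zeta^2J\rho^2\le C\int_{\operatorname{supp}\zeta}\rho^2 .
\]
Iterating over $N$ nested collars between $\Omega_\delta$ and $\Omega_{\delta/2}$ gives $\int_{\Omega_{\delta/2}}\rho^2\le C_Nt^N$. Since $\rho$ is bounded, the claim follows.

We now show by induction that $\varphi(t)$ is bounded in $C^j$ for $3\le j\le k$. This holds for $j=3$. Assume it for some $j\le k$.

\emph{The potential.} Suppose that $\rho$ is controlled in $W^{l,6}$, with $l\le j-1$. Since $J$ is bounded in $C^{j-1}$, $\rho$ is bounded and $R(0)=0$, both $J\rho$ and $JR(\rho)$ are controlled in $W^{l,6}$. Apply Lemma \ref{lem:interp} to $J\rho$, on $\cT$ in case (a) and on $[t/2,t]$ in case (b). The quantity $\beta$ is bounded by Lemma \ref{lem:smooth}(ii). Hence $\partial_t(J\rho)$, and with it $A_\varphi\rho$, is controlled in $W^{\max(l-1,0),6}$. As $a_\varphi$ is bounded in $C^{j-1}$, local estimates for the conormal problem show that $\rho$ is controlled in $W^{l+1,6}$. Starting from $l=0$, we find that $\rho$, and therefore $p$, is bounded in $W^{j,6}$.

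\emph{The velocity.} Let $\tau=\one_{M_t}(E\epsilon_v+Q(p)\Id)$, which is bounded in $L^2$. If $\tau$ is bounded in $\PH^l$ with $l\le j-2$, then it is bounded in $\PH^{l+1}$, by Lemma \ref{lem:trans}(ii) and the bound on $p$. So $\tau$ is bounded in $\PH^{j-1}$, and $v$ is bounded in $H^{2s-1}(\R^d)\cap\PH^{j+2s-2}$. In particular, $v(t)$ is bounded in $C^{j+2s-4}$ on $\varphi(t,\Omega_\delta)$ for some $\delta$, and $2s-4\ge6$.

\emph{The flow.} The map $\psi_t=\varphi(t)\circ\varphi(t_0)^{-1}$ is the flow of $v$, and trajectories starting in $\varphi(t_0,\Omega_\delta)$ remain in $\varphi(t,\Omega_\delta)$. Differentiating the flow equation and using Gr\"onwall's lemma, we bound the derivatives of $\psi_t$ of order at most $j+2$ on $\varphi(t_0,\Omega_\delta)$. Thus $\psi_t$ is bounded in $C^{j+1}$ up to the boundary. If $j<k$, then $\varphi(t)=\psi_t\circ\varphi(t_0)$ is bounded in $C^{j+1}$, which completes the induction.

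The step $j=k$ gives the stated regularity of $p$ and $v$. It also shows that $\psi_t$, hence $\psi_t^{-1}$, is $C^{k+1}$ up to the boundary. A regular $C^{k,1/2}$ arc in $\Gamma_t$ would therefore be mapped to one in $\Gamma_{t_0}$, so there is none.
\end{proof}

\subsection{Backward uniqueness}

\begin{proposition}\label{prop:backward}
If two solutions with admissible data satisfy $M_{t_0}=\widetilde M_{t_0}$ and $p(t_0)=\tilde p(t_0)$ for some $t_0>0$, then $M_0=\widetilde M_0$ and $p_0=\tilde p_0$.
\end{proposition}

\begin{proof}
Relabel so that $\varphi(t_0)=\tilde\varphi(t_0)$. We work on $[\varepsilon,t_0]$, $\varepsilon>0$, where Lemma \ref{lem:smooth} applies, and denote time derivatives by dots. Let $\eta=\varphi-\tilde\varphi$ and $r=\rho-\tilde\rho$. Since $\cV$ is Lipschitz on compact sets,
\[
\|\dot\eta\|_X\le C(\|\eta\|_X+\|r\|_{L^2}).
\]
Subtracting the equations $J\dot\rho+A_\varphi\rho=JR(\rho)-\dot J\rho$ for the two solutions gives
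\[
J\dot r+A_\varphi r=-(A_\varphi-A_{\tilde\varphi})\tilde\rho+g,\qquad\|g\|_{L^2}\le C(\|\eta\|_X+\|r\|_{L^2}).
\]
The first term on the right contains a boundary flux. To remove it, let $z=(1+A_\varphi)^{-1}(A_\varphi-A_{\tilde\varphi})\tilde\rho$. Then $\|z\|_{H^1}\le C\|\eta\|_X$ and $\|\dot z\|_{H^1}\le C(\|\eta\|_X+\|\dot\eta\|_X)$. With $y=r+z$ and $H=\int_\Omega Jy^2+\|\eta\|_X^2$, we obtain
\[
J\dot y+A_\varphi y=g+J\dot z-z=:G,\qquad\|G\|_{L^2}+\|\dot\eta\|_X\le C\sqrt H .
\]
In particular $A_\varphi y\in L^2$. The function $H$ is Lipschitz and $H(t_0)=0$.

Suppose that $H>0$ on an interval $[t_1,t_2)$ and $H(t_2)=0$. On this interval, set $D=(A_\varphi y\mid y)$, $N=D/H$ and $\beta=\big(H^{-1}\int_\Omega J^{-1}(A_\varphi y)^2\big)^{1/2}$. The Cauchy--Schwarz inequality gives $0\le N\le\beta$. From the equation for $y$ and the boundedness of $\dot a_\varphi$,
\[
|\dot H+2D|\le CH,\qquad\dot D\le-2\beta^2H+C\beta H+CD
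\]
almost everywhere. Consequently
\[
\dot N\le-2(\beta^2-N^2)+C\beta+CN\le-2(\beta-N)^2+C(\beta-N)+2CN\le C'(1+N).
\]
So $N$ is bounded on $[t_1,t_2)$, and $\dot H/H\ge-2N-C$ is bounded below. This contradicts $H(t_2)=0$. Hence $H=0$, which gives $\eta=z=r=0$ on $[\varepsilon,t_0]$. We conclude by letting $\varepsilon\to0$.
\end{proof}

\section{Analysis with prescribed moving domain}\label{sec:prescribed}

Throughout this section, two solutions with admissible data satisfy \eqref{eq:same}. For $t\in I$ we write $u=p-\tilde p$, $w=v-\tilde v$ and $f=Q(p)-Q(\tilde p)$, so that
\begin{align}
\partial_tu-\dv(S\nabla u)&=-\dv(uv+\tilde pw)+R(p)-R(\tilde p)&&\text{in }M_t,\label{eq:u}\\
\omega\Lambda^sw&=\dv\big(\one_{M_t}(E\epsilon_w+f\,\Id)\big)&&\text{in }\R^d,\label{eq:w}
\end{align}
and $(S\nabla u)^Tn=0$ on $\Gamma_t$. For smooth $g$, the derivative of $\int_{M_t}g$ is $\int_{\Gamma_t}g\,v^Tn$. Hence \eqref{eq:same} implies that $w^Tn=0$ on $\Gamma_t$. Our first goal is the much stronger property
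\begin{equation}\label{eq:star}
w=0\ \text{ on }\R^d\setminus M_t\quad\text{and}\quad f=0\ \text{ on }\Gamma_t,\qquad\text{for all }t\in I.
\end{equation}

\subsection{Information carried by a rough boundary}

\begin{proposition}\label{prop:read}
If $M_{t_0}$ is $k$-rough for some $t_0\in I$, then \eqref{eq:star} holds.
\end{proposition}

\begin{proof}
Relabel both solutions so that $\varphi(t_0)=\tilde\varphi(t_0)$ is $k$-rough, and apply case (a) of Proposition \ref{prop:propagate} to each. Fix $t\in I$ and drop it from the notation. Then $M$ is $k$-rough, $f$ is $C^{k-1,1/2}$ near the boundary, and $w\in H^{2s-1}(\R^d)\cap\PH^{k+2s-2}$. Near $\Gamma$, the restriction of $w$ to $M$ has an extension $W$ to $\R^d$ of class $C^{k+2s-4}$, hence of class $C^{k+s+1}$.

\emph{Step 1: the derivatives of $W$ of order at most $s-1$ vanish on $\Gamma$.} The field $W$ is tangent to $\Gamma$, so its integral curves through points of $\Gamma$ remain in $\Gamma$. They are of class $C^{k+1}$, and regular where $W\ne0$. By roughness, $W=0$ on $\Gamma$.

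Suppose next that all derivatives of $W$ of order $i\le s-2$ vanish on $\Gamma$, and let $g\in C^{k+1}$ be a component of one of them. If $\nabla g(x)\ne0$ at some $x\in\Gamma$, then $\Gamma$ coincides near $x$ with the $C^{k+1}$ hypersurface $\{g=0\}$. This contradicts roughness. So the derivatives of order $i+1$ vanish on $\Gamma$.

\emph{Step 2: $w=0$ outside $M$.} By Step 1, $\one_Mw\in H^s(\R^d)$, and so $w'=w-\one_Mw$ belongs to $V$. Test \eqref{eq:w} with $w'$. The right-hand side gives zero. Because $s$ is an integer, the inner product of $V$ is a sum of integrals of products of derivatives, so the left-hand side gives $\omega\|w'\|_V^2$. Hence $w'=0$.

\emph{Step 3: $f=0$ on $\Gamma$.} Let $e=\dv w$ and
\[
h=\one_Mf+\omega\sum_{i=0}^{s-1}\Lambda^ie\ \in L^2(\R^d).
\]
By Step 2, $\one_M\epsilon_w=\epsilon_w$. Taking the divergence of \eqref{eq:w} and using $\Lambda^s=1-\Delta\sum_{i<s}\Lambda^i$, we find
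\[
\Delta h=\omega e-\dv\dv(E\epsilon_w)\in\PH^{k-1}.
\]
By Lemma \ref{lem:trans}(i), $h\in H^2(\R^d)\cap\PH^{k+1}$. The functions $\Lambda^ie$ with $i\le s-2$ belong to this space too. All these functions vanish outside $\overline M$. They are therefore $C^{k-1,1/2}$ in $\overline M$ near $\Gamma$, and they vanish on $\Gamma$ together with their gradients. The function $U=\Lambda^{s-2}e$ satisfies
\[
\omega(\Delta U-U)=f-h+\omega\sum_{i=0}^{s-2}\Lambda^ie\quad\text{in }M.
\]
It is $C^2$ up to $\Gamma$ because $k\ge3$. The right-hand side is $C^{k-1,1/2}$ near the boundary and equals $f$ on $\Gamma$. If $f(x_0)\ne0$ for some $x_0\in\Gamma$, Theorem \ref{thm:KN} shows that $\Gamma$ is $C^{k,1/2}$ near $x_0$, again contradicting roughness.
\end{proof}

\subsection{Unique continuation}

The next result makes no use of roughness.

\begin{proposition}\label{prop:ucp}
If \eqref{eq:star} holds, together with (V1) or (V2), then $M_0=\widetilde M_0$ and $p_0=\tilde p_0$.
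\end{proposition}

\begin{proof}
\emph{Step 1: $u$ vanishes on an open piece of the lateral boundary.} Under (V1), $u=0$ on $\Gamma_t$ for all $t\in I$. Under (V2), let $b(t)$ be the maximum of $\max(p,\tilde p)$ on $\Gamma_t$. It is continuous and tends to 0 as $t\to0$. If $b\le p_{\min}$ on $I$, then (V2) forces $p_{\min}=0$, and both potentials vanish on the lateral boundary.

Otherwise, $b$ reaches some level $\ell\in(p_{\min},p_1)$ for the first time at some $t_0\in I$. On $\Gamma_{t_0}$, both potentials take values in $[0,\ell]$, and one of them equals $\ell$ at a point $x_0$. On $[0,\ell]$, $Q$ takes the value $Q(\ell)$ only at $\ell$, so the other potential also equals $\ell$ there. Near $(t_0,x_0)$ both lie in $(p_{\min},p_1)$, where $f=0$ implies $u=0$.

In all cases, there is a space-time ball $\mathcal B\subset I\times\R^d$, centered at a point $(t_0,x_0)$ with $x_0\in\Gamma_{t_0}$, in which $u$ vanishes on the lateral boundary.

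\emph{Step 2: a system of differential inequalities.} Let $\mathcal O=\{(t,x):t\in I,\ x\in M_t\}\cup\mathcal B$, and extend $u$ and $f$ to $\mathcal O$ by zero. By Lemma \ref{lem:smooth}, $p$ and $\tilde p$ are locally Lipschitz in $(t,x)$ up to the boundary, and locally bounded in $W^{2,6}(M_t)$. On the part of the lateral boundary inside $\mathcal B$, the tangential and conormal derivatives of $u$ vanish, so $\nabla u=0$ there. Hence $\partial_tu$ and $D^2u$ belong to $L^2_{\rm loc}(\mathcal O)$. Writing $f=u\int_0^1Q'(\tilde p+\sigma u)\,d\sigma$, we also have $|\nabla f|\le C(|u|+|\nabla u|)$ locally in $\mathcal O$.

In $\mathcal O$, equation \eqref{eq:w} reads $\omega\Lambda^sw=\dv(E\epsilon_w)+\nabla f$. By interior regularity, $w$ has $2s$ spatial derivatives in $L^2_{\rm loc}(\mathcal O)$. Let
\[
Z=(w,\ \Lambda w,\ \dots,\ \Lambda^{s-1}w,\ Dw).
\]
Since $\Delta\Lambda^iw=\Lambda^iw-\Lambda^{i+1}w$ and $\Delta Dw=Dw-D\Lambda w$, equations \eqref{eq:u} and \eqref{eq:w} give
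\begin{equation}\label{eq:ineq}
|\partial_tu-\dv(S\nabla u)|+|\Delta Z|\le C\big(|u|+|\nabla u|+|Z|+|\nabla Z|\big)
\end{equation}
locally in $\mathcal O$. Moreover, $(u,Z)=0$ on the part of $\mathcal B$ that lies outside the shapes.

\emph{Step 3: propagation.} Let $\Sigma$ be the support of $(u,Z)$ in $\mathcal O$. We claim that its slice $\Sigma_{t_0}$ is empty. Suppose that it is not. The slice $\mathcal O_{t_0}$ is connected and is not contained in $\Sigma_{t_0}$. We can therefore find $x_1$ such that $r=\operatorname{dist}(x_1,\Sigma_{t_0})$ is positive and $\overline B(x_1,2r)\subset\mathcal O_{t_0}$.

Let $\psi_0=-|x-x_1|^2-N(t-t_0)^2$. For large $N$, the set $\{\psi_0\ge-4r^2\}$ is a compact subset of $\mathcal O$. Thus $\psi_0$ attains its maximum over $\Sigma$ at a point $(t_*,x_*)$, and $N(t_*-t_0)^2\le r^2$. Since $(t_0,x_1)\notin\Sigma$, we have $x_*\ne x_1$ if $N$ is large enough. The function
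\[
\psi=\psi_0-|x-x_*|^2-(t-t_*)^2
\]
then satisfies the assumptions of Theorem \ref{thm:carleman} near $(t_*,x_*)$, and its maximum over $\Sigma$ at this point is strict.

Let $\chi$ be a cutoff with small support, equal to 1 near $(t_*,x_*)$. Apply Theorem \ref{thm:carleman} to $\chi u$ with the parabolic operator and to $\chi Z$ with the Laplacian, and add. For large $\mu$, the terms coming from the right-hand side of \eqref{eq:ineq} are absorbed. The remaining terms contain derivatives of $\chi$ and are supported in $\Sigma$. On their support, $\Phi\le\Phi(t_*,x_*)-c$ for some $c>0$. Therefore
\[
\iint e^{2\mu\Phi}\chi^2\big(|u|^2+|Z|^2\big)\le Ce^{2\mu(\Phi(t_*,x_*)-c)}.
\]
Letting $\mu\to\infty$ shows that $(u,Z)=0$ near $(t_*,x_*)$, which is a contradiction.

We have shown that $p(t_0)=\tilde p(t_0)$ on $M_{t_0}$, and Proposition \ref{prop:backward} completes the proof.
\end{proof}

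\section{Proofs of the main theorems}\label{sec:proofs}

Theorem \ref{thm:rough} follows at once from Propositions \ref{prop:read} and \ref{prop:ucp}.

\subsection{Proof of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:dense}
For every integer $k\ge3$, the $k$-rough embeddings form a dense $G_\delta$ subset of $\Emb^k$.
\end{lemma}

\begin{proof}
Let $F_i$ be the set of $\varphi\in\Emb^k$ for which there is a curve $\gamma:[0,1]\to\varphi(\partial\Omega)$ with $\|\gamma\|_{C^{k,1/2}}\le i$ and $|\gamma'(0)|\ge1/i$. These sets are closed by the Arzel\`a--Ascoli theorem, and their union is the complement of the $k$-rough embeddings. It suffices to show that each has empty interior.

Otherwise, the interior of some $F_i$ contains a smooth $\varphi$. Let $\mathsf d$ be a smooth compactly supported function that equals the signed distance to $\varphi(\partial\Omega)$ near that hypersurface. Define
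\[
g(x)=\sum_{l=1}^d2^l\cos x_l,\qquad\Psi_N(x)=x-N^{-k-1/4}g(Nx)\nabla\mathsf d(x).
\]
As $N\to\infty$, $\Psi_N$ tends to the identity in $C^k$. Hence $\Psi_N^{-1}\circ\varphi\in F_i$ for large $N$. The boundary of its image satisfies $\mathsf d(x)=N^{-k-1/4}g(Nx)$. If $\gamma_N$ is the corresponding curve, then
\[
g\big(N\gamma_N(\sigma/N)\big)=N^{k+1/4}\,\mathsf d\big(\gamma_N(\sigma/N)\big),\qquad\sigma\in[0,1].
\]
By Taylor's formula, the right-hand side is within $O(N^{-1/4})$ of a polynomial of degree at most $k$. Along a subsequence, the left-hand side converges uniformly to $\sum_l2^l\cos(\alpha_l+\beta_l\sigma)$, where $\beta=\lim\gamma_N'(0)\ne0$. This limit must be a polynomial, and hence a constant, since it is analytic and bounded on $\R$. But the terms that share a nonzero frequency $|\beta_l|$ cannot cancel, because the largest of their amplitudes exceeds the sum of the others.
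\end{proof}

We now prove the theorem. For an integer $N\ge1$, let $\mathcal C_N$ be the set of triples $(\rho_0,\tilde\varphi_0,\tilde\rho_0)$ such that:
\begin{itemize}
\item $\rho_0$ and $\tilde\rho_0$ have $C^{0,1}$ norm at most $N$, and $\rho_0=0$ on $\Omega_{1/N}$;
\item $\tilde\varphi_0$ lies in the closure in $X$ of the $C^4$ ball of radius $N$, at distance at least $1/N$ from $X\setminus\Emb^3$.
\end{itemize}
This set is compact in $Y\times\Emb^3\times Y$. For rationals $0<a<b$, let $\mathcal F_{N,a,b}$ be the set of $\varphi_0\in\Emb^3$ for which some triple in $\mathcal C_N$ yields two solutions with the following properties:
\begin{itemize}
\item $M_t=\widetilde M_t$ for all $t\in[a,b]$;
\item for some $t\in[a,b]$ and some $x$ with $|x|\le N$, either $x\notin M_t$ and $|w(t,x)|\ge1/N$, or $x\in\Gamma_t$ and $|f(t,x)|\ge1/N$.
\end{itemize}

\emph{Each $\mathcal F_{N,a,b}$ is closed in $\Emb^3$.} Given a convergent sequence in this set, we may assume that the associated triples and points $(t,x)$ converge. By Lemma \ref{lem:smooth}(i), the solutions converge in $C([0,b],X\times C(\overline\Omega))$. By Lemma \ref{lem:V}, the velocities converge locally uniformly. Both properties therefore pass to the limit.

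\emph{It contains no $k$-rough embedding, for any $k$.} If $\varphi_0$ is $k$-rough and $p_0$ is a seed, then every $M_t$ is $k$-rough by case (b) of Proposition \ref{prop:propagate}. If the first property holds, Proposition \ref{prop:read} gives \eqref{eq:star} on $(a,b)$, and on $[a,b]$ by continuity. This excludes the second property.

\emph{Its intersection with $\Emb^\infty$ has empty interior.} Otherwise it would contain all the smooth elements of an open ball of $\Emb^k$, for some finite $k\ge3$. These are dense in that ball, so by closedness it would contain the whole ball. By Lemma \ref{lem:dense} it would then contain a $k$-rough embedding.

By Baire's theorem, $\mathcal G=\Emb^\infty\setminus\bigcup_{N,a,b}\mathcal F_{N,a,b}$ is a dense $G_\delta$ set. Take data as in Theorem \ref{thm:main}. The triple $(\rho_0,\tilde\varphi_0,\tilde\rho_0)$ belongs to $\mathcal C_N$ for all large $N$. Since $\varphi_0\in\mathcal G$, \eqref{eq:same} implies \eqref{eq:star}, and Proposition \ref{prop:ucp} gives the conclusion. \qed

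\subsection{Proof of Theorem \ref{thm:finite}}

For a monomial $g$ and $i\ge0$, let
\[
F_{g,i}(\theta,\theta',t)=\partial_t^i\Big(\int_{M_t^\theta}g-\int_{M_t^{\theta'}}g\Big),\qquad t>0.
\]
Pulling the integrals back to $\Omega$ and using Lemma \ref{lem:smooth}(ii), we see that these functions are analytic in $t$ and locally Lipschitz in $(\theta,\theta',t)$. Two shapes are equal exactly when all their moments are equal.

Since $Q$ is analytic and not constant, it is strictly monotone on some interval $[0,p_1]$. So (V2) holds with $p_{\min}=0$. By Theorem \ref{thm:main}, if $\theta\ne\theta'$, then $F_{g,0}(\theta,\theta',\cdot)$ is not identically zero for some $g$, and its zeros have finite order. The set
\[
\mathcal Z=\{(\theta,\theta',t):\theta\ne\theta',\ t>0,\ M_t^\theta=M_t^{\theta'}\}
\]
is therefore contained in the countable union of the sets $\{F_{g,i}=0,\ \partial_tF_{g,i}\ne0\}$. Near a point of one of these sets, $|\partial_tF_{g,i}|$ is bounded below and $F_{g,i}$ is Lipschitz. The zero set there is the graph $t=\sigma(\theta,\theta')$ of a Lipschitz function defined on a subset of $\R^{2m}$. Thus $\mathcal Z$ is covered by the graphs of countably many such functions $\sigma_j$.

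A tuple $(t_1,\dots,t_{2m+1})$ that fails to separate two parameters lies in the range of one of the maps $(\sigma_{j_1},\dots,\sigma_{j_{2m+1}})$. These are countably many Lipschitz maps from subsets of $\R^{2m}$ to $\R^{2m+1}$, so their ranges have measure zero. This proves the first assertion.

For the second, fix separating times, let $\chi_i=\one_{M^\theta_{t_i}}-\one_{M^{\theta'}_{t_i}}$, and set
\[
G(\theta,\theta')=\sum_i\iint e^{-|x-y|^2}\chi_i(x)\chi_i(y)\,dx\,dy\ \le\ \sum_i\operatorname{vol}\big(M^\theta_{t_i}\,\triangle\,M^{\theta'}_{t_i}\big)^2 .
\]
By Lemma \ref{lem:smooth}(ii), $G$ is analytic on the compact cube $\Theta^2$. The Gaussian kernel is positive definite, so $G$ is positive off the diagonal. The \L{}ojasiewicz inequality \citep[Theorem 6.4]{BM88} gives $|\theta-\theta'|^N\le C\,G(\theta,\theta')$ for some $N$. \qed

\subsection{Failure of uniqueness for the ball}

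\begin{proposition}\label{prop:ball}
Let $E$ be isotropic, $S=\Id$, and let $B$ be the unit ball. There are $R$ and $Q$ satisfying our assumptions, with $Q$ strictly increasing on $\R$, for which $p_0=0$ and some smooth nonzero $\tilde p_0$ both produce the shape $B$ for all $t\ge0$.
\end{proposition}

\begin{proof}
For radial $f\in L^2(B)$, let $v_f$ solve the second equation of \eqref{eq:model} on $B$, with $f$ in place of $Q(p)$. By uniqueness, $v_f$ is radial. It vanishes on $\partial B$ exactly when the bounded linear form $b(f)=\int_B\dv v_f$ does. Testing the equation for $v_1$ with $v_1$ gives $b(1)<0$.

Write $r=|x|$. By continuity, there is $a\in(0,1)$ with $b(\one_{\{r<a\}})=b(1)/2$. Approximate $\one_{\{r<a\}}$ in $L^2$ by a smooth, strictly decreasing profile $f_0(r)$ that equals $1-r^2$ near $0$ and $e^{-1/(1-r)}$ near $1$. Then $\kappa=b(f_0)/b(1)$ lies in $(0,1)$. The function $f=f_0-\kappa$ satisfies $b(f)=0$ and vanishes at some $r_0\in(0,1)$. The field $v=v_f$ vanishes on $\partial B$, and it is smooth on $\overline B$ by repeated use of Lemma \ref{lem:trans} and interior regularity.

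Next, choose a smooth radial function $q$ with $q'<0$ on $(0,1)$, by joining monotonically the following three germs:
\begin{itemize}
\item near $0$, $q=1-r^2$;
\item near $r_0$, the solution of $\Delta q-\dv(qv)=0$ with $q(r_0)=0$ and $q'(r_0)=-1$;
\item near $1$, the solution of $\Delta q-\dv(qv)=c$ with $q(1)=-1$ and $q'(1)=0$, where $c$ is so large that $q''(1)>0$.
\end{itemize}
Define $Q$ and $R$ on $[-1,1]$ by $Q(q)=f$ and $R(q)=\dv(qv)-\Delta q$. Both are smooth at $1$, since smooth radial functions are smooth functions of $r^2$. Both are smooth at $-1$, since $R$ is constant near that point and $f-f(1)$ is flat at $r=1$. Moreover, $Q$ is strictly increasing and $Q(0)=R(0)=0$. Extend them to smooth bounded Lipschitz functions, keeping $Q$ strictly increasing. Then the time-independent pairs $(0,0)$ and $(q,v)$ both solve \eqref{eq:model} with $M_t=B$.
\end{proof}

\section{Discussion}

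We have shown that, for a generic initial shape, the motion of the boundary determines the potential that drives it, although the motion at a single instant does not. In the setting of Theorem \ref{thm:finite}, this supports the estimation method proposed by \citet{HACY21}. For any discrepancy that vanishes only between equal shapes, the sum of the discrepancies at $2m+1$ generic times has the true parameter as its only global minimizer. Our results do not exclude local minima. They also do not decide whether one final shape is enough, as the experiments in that paper suggest for the center of a radial potential.

Theorem \ref{thm:main} is qualitative. The set $\mathcal G$ comes from a category argument, so we cannot say whether a particular smooth shape, such as an ellipse, belongs to it. We have no stability estimate without a parametric assumption. The double logarithmic estimate of \citet{GMT21} for the Stefan problem suggests that only a weak one should be expected.

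Finally, two assumptions are more restrictive than those needed for the direct problem. The order $s$ must be an integer, since Lemma \ref{lem:trans}, Proposition \ref{prop:read} and Proposition \ref{prop:ucp} use the locality of $\Lambda^s$. This includes the Mat\'ern kernel of \citet{HACY21} in three dimensions, but not in two, where it corresponds to $s=9/2$. The tensors $E$ and $S$ are also constant. If they are carried by the flow, as in layered models of the cortex, the system \eqref{eq:ineq} acquires memory terms, and a different unique continuation theorem would be needed.

\end{document}
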